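\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Instantaneous creation of conjugate and focal points]{Instantaneous creation of conjugate and focal points by the Ricci flow on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the geodesics of a closed surface of genus at least two evolving by the Ricci flow. We construct examples in which conjugate points appear instantly, in which an Anosov geodesic flow becomes non-ergodic, and in which balls in the universal cover instantly lose their convexity. The initial metrics can be taken $C^1$ close to any metric of negative curvature.
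\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected orientable surface of genus at least two. We study Riemannian metrics $g_t$ on $M$, for $t\ge 0$, which evolve by
\begin{equation}\label{flow}
\frac{\partial}{\partial t} g_t = -2F(K)\, g_t.
\end{equation}
Here $K$ is the Gauss curvature of $g_t$ and $F:\mathbb{R}\to\mathbb{R}$ is a smooth function with $F'>0$. The case of main interest is the Ricci flow, $F(K)=K$. After rescaling and a change of the time variable, it converges to a hyperbolic metric from any initial data \cite{H}.

The flow (\ref{flow}) preserves negative curvature, by the maximum principle. There are three classical weakenings of negative curvature. Along a unit speed geodesic, identify the normal Jacobi fields with the solutions of $j''+Kj=0$. A metric has \emph{no conjugate points} if every nontrivial $j$ with $j(0)=0$ has no other zero. It has \emph{no focal points} if every such $j$ satisfies $jj'>0$ on $(0,\infty)$, which is equivalent to the convexity of all balls in the universal cover. It is \emph{Anosov} if its geodesic flow is uniformly hyperbolic. Anosov metrics form a $C^2$ open set, their geodesic flows are ergodic for the Liouville measure \cite{A}, and they have no conjugate points \cite{Kl}. All three conditions allow some positive curvature \cite{Gu}. We refer to \cite{BM} for a survey.

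The effect of the Ricci flow on geodesics has been studied mostly in negative curvature. Manning \cite{Ma} showed that the topological entropy decreases along the normalized flow, and Butt-Erchenko-Humbert-Mitsutani \cite{BEHM} showed that the Liouville entropy increases under a pinching assumption. Outside negative curvature, Jane-Ruggiero \cite{JR} used a variant of the Ricci flow to approximate certain metrics without focal points by Anosov metrics. Guglielmo-Ruggiero \cite{GR} joined certain Anosov metrics without focal points to negatively curved ones through Anosov metrics.

The subject of this note is the following question.

\begin{question}\label{question}
Does the Ricci flow on $M$ preserve the absence of conjugate points, the Anosov property, or the absence of focal points?
\end{question}

A positive answer for the Anosov property would show that the space of Anosov metrics on $M$ is connected. The question is discussed in \cite{GR}, where work in progress of Burns, Coles, Chen and Richter is reported to indicate that the Ricci flow may create conjugate points. It is noted there that this has not been established in the literature. We have not seen that work, and the expectation that conjugate points can appear should be credited to it.

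We show that the answer is \emph{no} for all three properties, for every $F$ and in every genus. Fix any smooth metric $\hat g$ on $M$ with curvature $\hat K<0$, and any $\ve>0$. All of our initial metrics $g_0$ are smooth and satisfy
\begin{equation}\label{close}
\|g_0-\hat g\|_{C^1(M)}<\ve, \qquad \min_M \hat K-\ve<K_{g_0}<\ve.
\end{equation}
The upper bound on the curvature cannot be improved: if $K_{g_0}\le 0$, then $g_t$ has negative curvature for $t>0$ by the strong maximum principle.

\begin{theorem}\label{thmconj}
There exist $\delta>0$ and a metric $g_0$ without conjugate points, satisfying (\ref{close}), for which the solution $g_t$ of (\ref{flow}) has an elliptic closed geodesic and has conjugate points for every $t\in(0,\delta]$. For almost every $t\in(0,\delta]$, the geodesic flow of $g_t$ is not ergodic.
\end{theorem}

The same can happen to an open set of Anosov metrics.

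\begin{theorem}\label{thmanosov}
There exists $\delta>0$ with the following property. For each $\delta'\in(0,\delta)$ there is a nonempty $C^\infty$ open set of Anosov metrics $g_0$, satisfying (\ref{close}), for which $g_t$ has an elliptic closed geodesic and has conjugate points for every $t\in[\delta',\delta]$. For almost every $t\in[\delta',\delta]$, the geodesic flow of $g_t$ is not ergodic.
\end{theorem}

Thus along these Ricci flows the geodesic flow starts out Anosov, loses its ergodicity, and by \cite{H} becomes Anosov again. Our last result is that the convexity of balls can be broken instantly, even among Anosov metrics.

\begin{theorem}\label{thmfocal}
There exist $\delta>0$ and an Anosov metric $g_0$ without focal points, satisfying (\ref{close}), such that for every $t\in(0,\delta]$ the universal cover of $(M,g_t)$ contains a ball which is not convex. In particular $g_t$ has focal points.
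\end{theorem}

We do not know whether a metric without focal points can develop \emph{conjugate} points, and our results do not decide whether the space of Anosov metrics is connected.

The strategy is taken from Chau-Weinkove \cite{CW}, who broke the convexity of a liquid droplet. They start from a domain with a flat side, where the outcome is decided by a second derivative of the speed. They obtain the wrong sign in an explicit model, and then complete the model to smooth convex initial data. For us the flat side is replaced by a closed geodesic along which the condition in question is borderline. For Theorem \ref{thmconj} this means that it carries a positive periodic Jacobi field $J$. If $y$ is the signed distance to the geodesic, the Ricci flow responds to $\int K_{yy}J^2$. On the other hand, roughly speaking, the absence of conjugate points nearby only restricts $\int K_{yy}J^4$. When $J$ is not constant these two integrals can have opposite signs. Nonconstant periodic Jacobi fields on surfaces without conjugate points appear in Burns' counterexample to the flat strip theorem \cite{B}, and the use of Riccati comparison to build such surfaces goes back to Gulliver \cite{Gu}.

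Section \ref{sectionshort} collects the known results that we use. In Section \ref{proof} we construct the initial metrics for all three theorems and prove Theorems \ref{thmconj} and \ref{thmanosov}. Theorem \ref{thmfocal} is proved in Section \ref{prooffocal}.

\section{Short time existence and Jacobi fields}\label{sectionshort}

Write $g_t=e^{2\phi}g_0$. The curvature of $g_t$ is $e^{-2\phi}(K_{g_0}-\Delta_{g_0}\phi)$, so (\ref{flow}) becomes the scalar equation
\begin{equation}\label{scalar}
\frac{\partial \phi}{\partial t}=-F\big(e^{-2\phi}(K_{g_0}-\Delta_{g_0}\phi)\big),\qquad \phi(\cdot,0)=0.
\end{equation}
It is parabolic since $F'>0$, and the standard theory (see for example \cite[Chapter 8]{L}) gives the following.

\begin{theorem}\label{thmshort}
For every smooth metric $g_0$ there exist $T>0$ and a unique solution $\phi\in C^\infty(M\times[0,T])$ of (\ref{scalar}). For all initial metrics in a $C^\infty$ neighborhood of $g_0$, the solution exists on $[0,T]$ and depends continuously on the initial metric in the $C^\infty$ topology.
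\end{theorem}

We need two results from dynamics. The first is due to Eberlein \cite[Theorem 3.2]{E}. The second is a consequence of Herman's last geometric theorem, for which we refer to Fayad-Krikorian \cite{FK}.

\begin{theorem}\label{thmE}
A metric on $M$ without conjugate points is Anosov if and only if it has no nontrivial normal Jacobi field which is bounded on $\mathbb{R}$.
\end{theorem}

\begin{theorem}\label{thmH}
Let $P$ be a smooth area preserving local diffeomorphism of the plane with a fixed point, at which $dP$ has eigenvalues $e^{\pm 2\pi i\omega}$. If $\omega$ is Diophantine, then the fixed point is Lyapunov stable.
\end{theorem}

Let $X$ be the generator of the geodesic flow on the unit tangent bundle $SM$. The next lemma is a form of the classical Riccati comparison.

\begin{lemma}\label{riccati}
Suppose that $w\in C^\infty(SM)$ satisfies
$$\mathcal{S}:=-(Xw+w^2+K)\ge 0.$$
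Then there are no conjugate points, and if $w\ge0$ there are no focal points. If a geodesic carries a nontrivial bounded normal Jacobi field, then $\mathcal{S}$ vanishes identically along it.
\end{lemma}

\begin{proof}
For any smooth function $\xi$ of the arclength $s$ along a geodesic,
\begin{equation}\label{picone}
(\xi')^2-K\xi^2=(w\xi^2)'+(\xi'-w\xi)^2+\mathcal{S}\xi^2.
\end{equation}
Let $\xi=j$ be a nontrivial Jacobi field with $j(0)=0$. The left hand side equals $(jj')'$, and $j'-wj\neq0$ at $s=0$. Integrating gives $jj'>wj^2$ for $s>0$, which proves the first two assertions.

Now let $j$ be a nontrivial bounded Jacobi field. Let $\chi$ be a compactly supported function equal to $1$ on $[-1,1]$, and put $\xi=\chi(s/N)j$. Then by (\ref{picone}) and an integration by parts,
$$\int_{-N}^N \mathcal{S}j^2\,ds\le\int_{\mathbb{R}}\big((\xi')^2-K\xi^2\big)\,ds=N^{-2}\int_{\mathbb{R}}\chi'(s/N)^2j^2\,ds\to0$$
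as $N\to\infty$. The zeros of $j$ are isolated, so $\mathcal{S}\equiv0$ along the geodesic.
\end{proof}

\section{Proof of Theorems \ref{thmconj} and \ref{thmanosov}}\label{proof}

Choose $c>0$ with $\hat K\le-4c$. We may assume that $\ve\le c$. Let $\gamma$ be a simple closed geodesic of $\hat g$, of length $\ell$. In Fermi coordinates $x\in\mathbb{R}/\ell\mathbb{Z}$, $|y|<3b$ on a collar around $\gamma=\{y=0\}$ we have
$$\hat g=\hat f^2dx^2+dy^2,\qquad \hat f_{yy}+\hat K\hat f=0,\quad \hat f(x,0)=1,\quad \hat f_y(x,0)=0.$$

The main step is the construction of the initial data. We treat two cases together. Case (a) is used in this section and case (b) in Section \ref{prooffocal}.

\begin{lemma}\label{initialdata}
In each of the cases (a) and (b) below there are smooth metrics $g^\eta$, depending smoothly on $\eta\in[0,\ve/4]$ and satisfying (\ref{close}), with the following properties.
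\begin{enumerate}
\item[(i)] Near $\gamma$ we have $g^0=f^2dx^2+dy^2$, where $f$ is even in $y$ and $f(x,0)=1$. Along $\gamma$ the metric $g^0$ has a Jacobi field $J(x)>0$ with $J(0)=1$, $J'(0)=0$ and $J(x+\ell)=\mu J(x)$, where
$$\mu=1\ \text{ in case (a)},\qquad \mu>1\ \text{ in case (b)}.$$
\item[(ii)] Each $g^\eta$ admits a function $w$ as in Lemma \ref{riccati}, with $\mathcal{S}>0$ at all unit vectors not tangent to $\gamma$. If $\eta>0$ then $\mathcal{S}>0$ everywhere. In case (b), $w\ge0$.
\item[(iii)] Let $K$ be the curvature of $g^0$ and let $V=F(K)$. Then along $\gamma$,
$$\int_0^\ell\Big(V(J')^2-(V_{xx}+V_{yy}+KV)J^2\Big)dx<0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth even function $\chi$, nonincreasing on $[0,\infty)$, which equals $1$ on $[-1,1]$ and $0$ outside $(-2,2)$. We will choose positive parameters $\sigma,\nu,R,\Lambda,r,\rho$, in this order. Here $R$ and $\Lambda$ are large and the others are small. All estimates are uniform in $\eta$.

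\medskip
\noindent\emph{Step 1. The curvature along $\gamma$.}
Take a smooth $\ell$-periodic function $U$ with $U(0)=0$ which is affine with positive slope on some interval $I\subset\subset(0,\ell)$. Denote its mean by $\ov U$. In case (a) we require $\ov U=0$. In case (b) we require $U>0$ on $(0,\ell)$ and $\max U<2\ov U$. For the latter it suffices that $0\le U\le 1$, with $U=1$ outside a small neighborhood of $0$. Define
$$u=\sigma U,\qquad \kappa=-u'-u^2,\qquad J(x)=\exp\int_0^xu,\qquad \Phi=F'(\kappa).$$
Then $J''+\kappa J=0$, and $J$ has the properties listed in (i), with $\mu=e^{\sigma\ell\ov U}$. On $I$ we have $\kappa',\kappa''=O(\sigma^2)$, and hence $(\Phi'-2u\Phi)'=-2\sigma F'(0)U'+O(\sigma^2)$. So for small $\sigma$ we have $|\kappa|\le\ve/4$ and
\begin{equation}\label{sign}
(\Phi'-2u\Phi)'<0\quad\text{on } I.
\end{equation}

In case (b) we also need a function adapted to the opposite orientation of $\gamma$. Fix $\lambda$ with $\max U<\lambda<2\ov U$, let $\psi$ be a periodic solution of $\psi'=2\lambda(\ov U-U)$, and put $\tilde u=\sigma\lambda+\sigma^2\psi-u$. For small $\sigma$,
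\begin{equation}\label{reverse}
\tilde u>0,\qquad -\tilde u'+\tilde u^2+\kappa=\sigma^2\lambda(\lambda-2\ov U)+O(\sigma^3)<0.
\end{equation}
One further smallness condition on $\sigma$, depending only on $\hat g$, $\gamma$, $c$, $U$ and $\chi$, is imposed in Step 5.

\medskip
\noindent\emph{Step 2. The second derivative of the curvature across $\gamma$.}
Choose smooth $\ell$-periodic functions $m_0$ and $m_1$ as follows. The function $m_0\ge0$ is not identically zero and is compactly supported in $I$ modulo $\ell$, while $m_1>0$ and $m_1'(0)>0$. Set
$$m=m_0+\nu m_1,\qquad n=m'+2um,\qquad a=-(n'+4un)-\nu.$$
If $\nu=0$, then $aJ^4=-(nJ^4)'$ and $nJ^2=(m_0J^2)'$. Integrating by parts twice and using (\ref{sign}), we get in that case
$$\int_0^\ell a\Phi J^2dx=\int_0^\ell nJ^2(\Phi'-2u\Phi)\,dx=-\int_0^\ell m_0J^2(\Phi'-2u\Phi)'dx>0.$$
We fix $\nu>0$ so small that we still have
\begin{equation}\label{gain}
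\int_0^\ell a\Phi J^2\,dx>0.
\end{equation}

Introduce a further variable $\theta$, write $z=\theta-uy$, and define a quadratic form in $(y,\theta)$, with coefficients periodic in $x$, by
$$Q=ny^2-2myz+Rz^2.$$
Since $n(0)=\nu m_1'(0)>0$, we can fix $R$ so that $Q$ is positive definite at $x=0$. The vector field $\mathcal{L}=\partial_x+\theta\,\partial_y-\kappa y\,\partial_\theta$ satisfies $\mathcal{L}y=z+uy$ and $\mathcal{L}z=-uz$. It follows that $\mathcal{L}Q+2uQ=(n'+4un)y^2-2mz^2$, that is,
\begin{equation}\label{LQ}
\mathcal{L}Q+2uQ+ay^2=-\nu y^2-2mz^2.
\end{equation}
The right hand side is negative definite for every $x$. By this and (\ref{gain}), we can fix $\Lambda$ so large that
\begin{equation}\label{Lambda1}
-\Lambda(\nu y^2+2mz^2)+\tfrac12u'(\kappa y^2-\theta^2)\le-2(y^2+\theta^2)
\end{equation}
and
\begin{equation}\label{Lambda2}
\int_0^\ell\Big(F(\kappa)(J')^2-\big((F\circ\kappa)''+\kappa F(\kappa)\big)J^2\Big)dx<2\Lambda\int_0^\ell a\Phi J^2dx.
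\end{equation}

\medskip
\noindent\emph{Step 3. The metric.}
On the collar, put
$$k=\chi(y/\rho)\big(\kappa+\Lambda ay^2-\eta\big)+\big(1-\chi(y/\rho)\big)\hat K,$$
where $4\rho<b$ and $4\Lambda\rho^2\max|a|\le\ve/4$. Let $h$ solve $h_{yy}+kh=0$ with $h(x,0)=1$ and $h_y(x,0)=0$. Define
$$f=\hat f+\chi(y/b)(h-\hat f),\qquad g^\eta=f^2dx^2+dy^2,$$
and let $g^\eta=\hat g$ outside the collar.

The function $k-\hat K$ is supported in $\{|y|\le2\rho\}$, and it and its $x$ derivative are bounded independently of $\rho$. By Gronwall's inequality, $\|h-\hat f\|_{C^1}=O(\rho)$ on $\{|y|\le 2b\}$. For $|y|\ge2\rho$ we also have $(h-\hat f)_{yy}=-\hat K(h-\hat f)=O(\rho)$. So for small $\rho$, $g^\eta$ is a smooth metric. Its curvature, which is $K=-f_{yy}/f$ on the collar, satisfies
\begin{equation}\label{Kfacts}
K=k\ \text{ on }\{|y|\le b\},\qquad K=\hat K+O(\rho)\le-3c\ \text{ outside }\{|y|<2\rho\}.
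\end{equation}
This gives (\ref{close}), and in particular $K\le c$.

When $\eta=0$ we have $K=\kappa+\Lambda ay^2$ for $|y|\le\rho$. Hence $f$ is even in $y$ there, and (i) holds. Moreover $V_{yy}=2\Lambda a\Phi$ along $\gamma$, so (iii) is exactly (\ref{Lambda2}). It remains to prove (ii).

\medskip
\noindent\emph{Step 4. Geodesics nearly tangent to $\gamma$.}
Write unit vectors over the collar as $f^{-1}\cos\theta\,\partial_x+\sin\theta\,\partial_y$. In the coordinates $(x,y,\theta)$,
$$X=\frac{\cos\theta}{f}\,\partial_x+\sin\theta\,\partial_y+\frac{f_y}{f}\cos\theta\,\partial_\theta.$$
Define functions $w_+$ near $\theta=0$ and $w_-$ near $\theta=\pi$ by
$$w_+=u+\Lambda Q,\qquad
w_-(x,y,\theta)=\begin{cases}-w_+(x,y,\theta-\pi)&\text{in case (a)},\\ \tilde u(x)&\text{in case (b)}.\end{cases}$$
We claim that if $r$ is small and $2\rho<r$, then
\begin{equation}\label{local}
Xw_\pm+w_\pm^2+K\le-(y^2+\sin^2\theta)-\eta/2
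\end{equation}
whenever $|y|\le2\rho$ and $\theta$ is within $r$ of $0$ (for $w_+$) or of $\pi$ (for $w_-$). In this step, the constants $C$ and those implicit in $O(\cdot)$ do not depend on $r$, $\rho$ or $\eta$.

For $|y|\le2\rho$ put
$$d=\kappa+\Lambda ay^2-K=\chi(y/\rho)\,\eta+\big(1-\chi(y/\rho)\big)\big(\kappa+\Lambda ay^2-\hat K\big).$$
The last factor lies between $c$ and $C$. Therefore $d_1\le d\le Cd_1$, where $d_1=\chi(y/\rho)\eta+(1-\chi(y/\rho))c$. Since $\eta\le c$, the function $d_1$ is at least $\eta$ and is nondecreasing in $|y|$. Because of this monotonicity, integrating $f_{yy}=-Kf=-\kappa+O(y^2+d_1)$ from $y=0$ gives
$$f_y=-\kappa y+O\big(|y|(y^2+d)\big),\qquad f=1-\tfrac12\kappa y^2+O\big(y^2(y^2+d)\big).$$
With $q=y^2+\theta^2$ we obtain
$$\frac{\cos\theta}{f}=1+\tfrac12(\kappa y^2-\theta^2)+O(q^2+qd),\qquad \frac{f_y}{f}\cos\theta=-\kappa y+O\big(|y|(q+d)\big).$$
Now use $u'+u^2+\kappa=0$, and then (\ref{LQ}) and (\ref{Lambda1}):
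\[
\begin{split}
Xw_++w_+^2+K={}&\Lambda\big(\mathcal{L}Q+2uQ+ay^2\big)+\tfrac12u'(\kappa y^2-\theta^2)-d+O(q^2+qd)\\
\le{}&-2q-d+C(q^2+qd).
\end{split}
\]
Since $q\le 2r^2$ and $d\ge\eta$, this proves (\ref{local}) for $w_+$ when $r$ is small.

In case (a), the inequality for $w_-$ follows because the map $v\mapsto-v$ of $SM$ reverses $X$. In case (b),
$$Xw_-+w_-^2+K=-\tilde u'+\tilde u^2+\kappa-d+O(r^2),$$
and (\ref{local}) follows from (\ref{reverse}) for small $r$. This proves the claim.

\medskip
\noindent\emph{Step 5. All other geodesics.}
Let $\zeta_+=\chi(y/r)\chi(\theta/r)$ and $\zeta_-=\chi(y/r)\chi((\theta-\pi)/r)$, and define a smooth function on $SM$ by
$$w_1=\zeta_+w_++\zeta_-w_-+(1-\zeta_+-\zeta_-)\sigma.$$
On the supports of $\zeta_\pm$ we have $|\sin\theta|\le2r$. By (\ref{close}) and $f_{yy}=-Kf$, we also have $1/2\le f\le 2$ there, and $|f_y/f|$ is at most $r$ times a constant depending only on $\hat g$ and $c$. Hence $|X\zeta_\pm|$ is bounded by a constant depending only on $\hat g$, $c$ and $\chi$. For small $r$ we have $|\Lambda Q|+|X(\Lambda Q)|\le\sigma$ on the support of $\zeta_+$. Since $u$ and $\tilde u$ are $O(\sigma)$ in $C^1$, we conclude that $|w_1|+|Xw_1|\le C_0\sigma$, with $C_0$ independent of $\sigma$ and of all the later parameters. The condition on $\sigma$ postponed from Step 1 is $C_0\sigma+C_0^2\sigma^2\le c$. It gives
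\begin{equation}\label{w1}
Xw_1+w_1^2\le c\quad\text{on } SM.
\end{equation}

In case (b) we take $r$ small enough that $w_+>0$ on the support of $\zeta_+$, except at $x=y=\theta=0$. This is possible because $Q$ is positive definite for $x$ near $0$, and $u>0$ for $x\neq0$. Then $w_1\ge0$, with equality only at that point. From now on $r$ is fixed.

Finally we correct $w_1$ for geodesics which cross $\gamma$ at a definite angle. Let $\beta=1-\chi(4r^{-1}\sin\theta)$, so that $\beta=0$ if $|\sin\theta|\le r/4$ and $\beta=1$ if $|\sin\theta|\ge r/2$. Define
$$w=w_1-\Psi,\qquad \Psi=4c\,\chi(y/b)\,\frac{\beta}{\sin\theta}\int_0^y\chi\Big(\frac{y'}{2\rho}\Big)dy',$$
with $\Psi=0$ outside the collar. Then $\Psi=O(\rho)$ and
$$Xw+w^2+K=Xw_1+w_1^2+K-4c\,\beta\,\chi\Big(\frac{y}{2\rho}\Big)+E,$$
where $E=O(\rho)$, and $E=0$ if $|\sin\theta|\le r/4$. Take $\rho$ so small that $|E|\le\min(c,r^2/32)$. There are three regions to consider.
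\begin{enumerate}
\item Outside $\{|y|<2\rho\}$, (\ref{Kfacts}) and (\ref{w1}) give $\mathcal{S}\ge3c-c-c=c$.
\item If $|y|<2\rho$ and $|\sin\theta|\ge r/2$, then $K\le c$ and (\ref{w1}) give $\mathcal{S}\ge4c-c-c-c=c$.
\item If $|y|<2\rho$ and $|\sin\theta|<r/2$, then $w_1=w_\pm$ nearby and $|E|\le\frac12\sin^2\theta$. So (\ref{local}) gives $\mathcal{S}\ge\frac12(y^2+\sin^2\theta+\eta)$.
\end{enumerate}
This proves the assertions about $\mathcal{S}$. In case (b), $\Psi$ is supported in the compact set $\{|y|\le 2b,\ |\sin\theta|\ge r/4\}$. On this set $w_1$ is positive and, as a function of $(x,y,\theta)$, independent of $\rho$. Hence $w\ge0$ for small $\rho$, and the lemma is proved.
\end{proof}

We now let the metric $g^0$ flow. Suppose that a closed geodesic is a graph over $\gamma$, with arclength parameter $s$. Its \emph{period matrix} is the matrix $A=(A_{ij})$, of determinant one, which takes the vector $(j,dj/ds)$ at $x=0$ to its value at $x=\ell$, for every Jacobi field $j$. It is conjugate to the linearized return map, and the geodesic is \emph{elliptic} if $|\tr A|<2$.

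\begin{lemma}\label{evolve}
In either case of Lemma \ref{initialdata}, let $g_t$ solve (\ref{flow}) with $g_0=g^0$. For small $t\ge0$ there are closed geodesics $\gamma_t$ of $g_t$, depending smoothly on $t$, with $\gamma_0=\gamma$. Their period matrices satisfy
\begin{equation}\label{A}
A(0)=\begin{pmatrix}\mu&\mu B\\0&\mu^{-1}\end{pmatrix},\quad\text{where } B=\int_0^\ell J^{-2}dx,\qquad\text{and}\qquad A_{21}'(0)<0.
\end{equation}
In case (a), $(\tr A)'(0)<0$.
\end{lemma}

\begin{proof}
Near $\gamma$ the metric $g_0$ is invariant under $y\mapsto-y$. Differentiating (\ref{scalar}), we see that all time derivatives of $\phi$ at $t=0$ are even in $y$ there. Let $\tilde\phi$ be the even part of $\phi$ in $y$, and let $\tilde g_t=e^{2\tilde\phi}g_0$ near $\gamma$. Then $\phi-\tilde\phi$ is $t^4$ times a smooth function, and $\gamma$ is a geodesic of each $\tilde g_t$ by symmetry. We first prove the assertions for its period matrix $\tilde A(t)$.

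Writing $p=dj/ds$, the Jacobi equation of $\tilde g_t$ along $\gamma$ is
$$j_x=e^{\tilde\phi}p,\qquad p_x=-e^{\tilde\phi}K_{\tilde g_t}\,j.$$
At $t=0$, two solutions are given by $j=J$ and $j=J\int_0^xJ^{-2}$, which gives the formula for $\tilde A(0)$. Now let $(j,p)$ be the solution with value $(1,0)$ at $x=0$, and denote $\partial/\partial t$ at $t=0$ by a dot. With $K$ and $V$ as in Lemma \ref{initialdata}(iii), we have $\dot\phi=-V$ and $\dot K=\Delta V+2KV$. Along $\gamma$, $\Delta V=V_{xx}+V_{yy}$. Differentiating the system gives
$$\partial_x\dot{\jmath}=\dot p-VJ',\qquad \partial_x\dot p=-K\dot{\jmath}-(\Delta V+KV)J,$$
and therefore
$$\partial_x(J\dot p-J'\dot{\jmath})=V(J')^2-(\Delta V+KV)J^2.$$
Integrate over $[0,\ell]$. Since $J(\ell)=\mu$ and $J'(\ell)=0$, Lemma \ref{initialdata}(iii) gives $\mu\tilde A_{21}'(0)<0$. In case (a), differentiating $\det\tilde A=1$ gives $(\tr\tilde A)'(0)=B\tilde A_{21}'(0)<0$.

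It remains to pass from $\tilde g_t$ to $g_t$. Write geodesics near $\gamma$ as graphs $y=y(x)$. Let $P_t$ and $\tilde P_t$ be the maps taking $(y,dy/dx)$ at $x=0$ to its value at $x=\ell$, for $g_t$ and $\tilde g_t$ respectively. Then $\tilde P_t(0)=0$, and $P_t-\tilde P_t$ is $t^4$ times a smooth map. The matrix $D_t=d\tilde P_t(0)-\mathrm{Id}$ has determinant $2-\tr\tilde A(t)$, which in both cases vanishes to order at most one at $t=0$. So $N_t=tD_t^{-1}$ is smooth up to $t=0$. By Taylor's theorem,
$$P_t(t^2\xi)-t^2\xi=t^2D_t\xi+t^4G(t,\xi),\qquad \xi\in\mathbb{R}^2,\ |\xi|<1,$$
with $G$ smooth. Hence $t^2\xi$ is a fixed point of $P_t$ provided that $\xi+tN_tG(t,\xi)=0$. The implicit function theorem gives a smooth solution $\xi(t)$ for small $t\ge0$.

We obtain closed geodesics $\gamma_t$ of $g_t$, smooth in $t$, which are graphs of functions of size $O(t^2)$ in $C^1$. The length element and curvature of $g_t$ along $\gamma_t$ differ from those of $\tilde g_t$ along $\gamma$ by $O(t^2)$. Thus $A(t)=\tilde A(t)+O(t^2)$, as required.
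\end{proof}

\begin{proof}[Proof of Theorem \ref{thmconj}]
Let $g_0=g^0$ be given by case (a) of Lemma \ref{initialdata}. It has no conjugate points, by Lemma \ref{riccati}. By Lemma \ref{evolve} we have $\tr A(0)=2$, and there is a $\delta>0$ such that
\begin{equation}\label{elliptic}
|\tr A(t)|<2,\qquad(\tr A)'(t)<0,\qquad\text{for } t\in(0,\delta].
\end{equation}
So $\gamma_t$ is elliptic. Write $\tr A(t)=2\cos2\pi\omega(t)$ with $0<\omega(t)<1/2$.

Let $j$ be a nontrivial Jacobi field along $\gamma_t$ which vanishes at $x=0$, and let $j_i$ be its value at $x=i\ell$. The Cayley-Hamilton theorem gives $j_{i+1}+j_{i-1}=2\cos(2\pi\omega)j_i$, so that
$$j_i=j_1\frac{\sin(2\pi i\omega)}{\sin(2\pi\omega)}.$$
This sequence either vanishes identically or changes sign. Hence $j$ has a second zero, and $g_t$ has conjugate points.

By (\ref{elliptic}), $\omega$ is a smooth function of $t\in(0,\delta]$ with nonvanishing derivative. Therefore $\omega(t)$ is Diophantine for almost every $t$. For such $t$, apply Theorem \ref{thmH} to the return map of the geodesic flow at $\gamma_t$, which is smooth and area preserving. We find that every neighborhood of this closed orbit in $SM$ contains a nonempty open set which is forward invariant under the geodesic flow. If the neighborhood is small, this set has positive but not full Liouville measure. So the geodesic flow of $g_t$ is not ergodic.
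\end{proof}

\begin{proof}[Proof of Theorem \ref{thmanosov}]
Keep $g^0$ and $\delta$ from the previous proof, and fix $\delta'\in(0,\delta)$. For $t\in[\delta',\delta]$, the matrix $A(t)$ does not have $1$ as an eigenvalue. We apply Theorem \ref{thmshort} and the implicit function theorem on this compact interval. They give a $C^\infty$ open neighborhood $\mathcal{U}$ of $g^0$ such that the solution starting from any metric in $\mathcal{U}$ has a smooth family of closed geodesics near $\gamma_t$, for $t\in[\delta',\delta]$, whose period matrices satisfy the two inequalities of (\ref{elliptic}). As in the previous proof, these solutions have conjugate points for every $t\in[\delta',\delta]$ and non-ergodic geodesic flows for almost every such $t$.

For small $\eta>0$ the metric $g^\eta$ lies in $\mathcal{U}$. It has $\mathcal{S}>0$ everywhere, so it is Anosov by Lemma \ref{riccati} and Theorem \ref{thmE}. The Anosov metrics in $\mathcal{U}$ which satisfy (\ref{close}) therefore form a nonempty open set.
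\end{proof}

\section{Proof of Theorem \ref{thmfocal}}\label{prooffocal}

Let $g_0=g^0$ be given by case (b) of Lemma \ref{initialdata}. Since $w\ge0$, Lemma \ref{riccati} shows that $g_0$ has no focal points, and that a nontrivial bounded Jacobi field can occur only along $\gamma$. There is none along $\gamma$, because $A(0)$ has eigenvalues $\mu^{\pm1}$ with $\mu>1$. So $g_0$ is Anosov by Theorem \ref{thmE}.

Choose $\delta>0$ so small that for $t\in(0,\delta]$ the metric $g_t$ is still Anosov, and hence has no conjugate points. By (\ref{A}) we may also assume that for these $t$,
\begin{equation}\label{signs}
A_{11}>A_{22}>0,\qquad A_{12}>0,\qquad A_{21}<0.
\end{equation}
Fix such a $t$. Let $j$ be the Jacobi field along $\gamma_t$ with $j=0$ and $dj/ds=1$ at $x=0$. It is positive for $x>0$. For $i\ge1$ let $v_i$ be the value of $j^{-1}dj/ds$ at $x=i\ell$. Then
$$v_{i+1}=\frac{A_{21}+A_{22}v_i}{A_{11}+A_{12}v_i}.$$
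Suppose that $v_i\ge0$ for all $i$. Then the numerator is nonnegative and the denominator is at least $A_{11}$, so $v_{i+1}\le(A_{21}+A_{22}v_i)/A_{11}$. Iterating and using (\ref{signs}) gives
$$\limsup_{i\to\infty}v_i\le\frac{A_{21}}{A_{11}-A_{22}}<0,$$
a contradiction. Hence $v_i<0$ for some $i$.

Lift $\gamma_t$ to the universal cover. Consider the ball centered at the point $x=0$ of the lift, whose radius is $i$ times the length of $\gamma_t$. Since there are no conjugate points, its boundary is a smooth circle, and the geodesic curvature of this circle at the point $x=i\ell$ of the lift is $v_i<0$. Thus the ball is not convex, and $g_t$ has focal points for every $t\in(0,\delta]$. \qed

\end{document}
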